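\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Ct}{\widetilde{\mathcal C}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\OC}{\mathcal O(\mathcal C)}
\newcommand{\GC}{\mathcal G(\mathcal C)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
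\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vecg}{Vec}
\DeclareMathOperator{\sem}{semion}

\title[MTCs of dimension not divisible by 16]{On modular categories with Frobenius-Perron dimension not divisible by 16}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a weakly integral modular category of dimension not divisible by 16 becomes, after condensing a group of order at most 3, the Deligne product of an odd-dimensional modular category and one of dimension dividing 8. It follows that every fusion category of dimension congruent to 2 modulo 4, braided or not, is a $\Z_2$-extension or a $\Z_2$-equivariantization of an odd-dimensional one. It also follows that a perfect weakly integral modular category of even dimension has dimension divisible by 16, which is best possible. In addition, we remove the integrality hypothesis from the semion factorization of Chakravarthy, Czenky and Plavnik. The proofs rest on a result valid for every modular category and every prime $p$: the $p$-primary part of the modular representation is integral away from $p$.
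\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modular tensor categories (MTCs) are the algebraic input for the Reshetikhin-Turaev invariants of 3-manifolds \cite{T,BK}. Every finite group gives rise to one, and a recurring question in their classification is how much of the arithmetic theory of finite groups survives in this setting. This paper concerns MTCs whose dimension is divisible by only a small power of 2.

Chakravarthy, Czenky and Plavnik proved that an MTC with $\FPdim(\C)\equiv 2\pmod 4$ is the Deligne product of an odd-dimensional MTC and a semion category, that is, a pointed MTC of rank 2 \cite{CCP}. They used the result of Burciu and Palcoux that a perfect integral MTC of even dimension has dimension divisible by 4 \cite[Corollary 10.11]{BP}. Burciu then showed that the $p$-part of a weakly integral MTC splits off as a pointed factor whenever $p$ divides no $\FPdim(X)^2$ with $X$ simple, and extended this to braided categories \cite{Bu1,Bu2}. Burciu and Dong showed that a braided fusion category of dimension congruent to 2 modulo 4 has a semion factor exactly when its M\"uger center is odd-dimensional \cite{BD}. In all these factorizations, the prime that is split off does not divide the dimension of any simple object. Once 4 divides $\FPdim(\C)$, simple objects of even dimension can occur, and there need not be any invertible object of order 2.

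Our first main result covers this situation up to the first power of 2 at which non-solvable examples appear. We say that a weakly integral MTC \emph{splits} if it is equivalent to $\cP\boxtimes\Ct$, where $\cP$ is an MTC whose dimension is a power of 2 and $\Ct$ is an odd-dimensional MTC. For a Tannakian subcategory $\Rep(G)\subseteq\C$, we write $\C_G^0$ for the de-equivariantization of its centralizer.

\begin{reptheorem}{main}
Let $\C$ be a weakly integral MTC with $16\nmid\FPdim(\C)$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\C$ splits.
\item $\C$ has a Tannakian subcategory $\Rep(\Z_2)$, and $\C^0_{\Z_2}$ splits with $\cP=\vecg$ or $\cP=\sem$.
\item $\C$ has a Tannakian subcategory $\Rep(\Z_3)$, and $\C^0_{\Z_3}$ splits with $\cP$ pointed and containing three fermions.
\end{enumerate}
\end{reptheorem}

None of the alternatives can be omitted. The number 16 cannot be increased either, because $\mathcal Z(\vecg_{A_5})$ is perfect of dimension $16\cdot 225$. Applying the theorem to Drinfeld centers gives a result with no braiding hypothesis. It is the categorical form of the fact that a group of twice odd order has a subgroup of index 2.

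\begin{reptheorem}{fusion}
Every fusion category of Frobenius-Perron dimension congruent to 2 modulo 4 is a $\Z_2$-extension or a $\Z_2$-equivariantization of an odd-dimensional fusion category.
\end{reptheorem}

We also show that the factorization in \cite{CCP} does not depend on the dimension being an integer.

\begin{reptheorem}{semion}
Let $\C$ be any MTC such that $\dim(\C)/4$ is not an algebraic integer. Then either $\dim(\C)$ is coprime to 2, or $\C\cong\Ct\boxtimes\sem$ for an MTC $\Ct$ with $\dim(\Ct)$ coprime to 2.
\end{reptheorem}

As applications, we prove that MTCs of dimension $4p^bq^c$ or $8p^bq^c$ and fusion categories of dimension $2p^bq^c$ are solvable, for odd primes $p$ and $q$. We also rule out the categorification of infinitely many of the simple integral fusion rings of \cite{LPR}. We do not settle the conjecture that odd-dimensional MTCs are solvable \cite[Conjecture 1.2]{CP}, but we show that it is equivalent to the solvability of all weakly integral MTCs of dimension not divisible by 16.

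Our main tool holds for all primes. The modular representation $\rho$ of an MTC factors through some $\SL_2(\Z/N)$, see \cite{NS,DLN}. Write $N=p^kN'$ with $p\nmid N'$.

\begin{reptheorem}{integrality}
For every MTC and every prime $p$, the factor $\SL_2(\Z/p^k)$ of $\SL_2(\Z/N)$ acts, in the basis of simple objects, by matrices with entries in $\Z[\zeta_{p^k},1/p]$.
\end{reptheorem}

The idea of constraining $\rho$ by writing traces of periodic mapping classes as invariants of Seifert manifolds is due to Bantay \cite{Ba}; see also \cite[Section 6]{DK}. Congruences between quantum invariants of a manifold and of a cyclic cover appear, for example, in \cite{GKP}. We combine these two ideas with the congruence property, for one particular Seifert manifold. The blocks that we then use are modelled on Brauer's blocks of characters \cite{Na}. The primary factors of $\SL_2(\Z/N)$ were recently used by Schopieray to obtain archimedean bounds on global dimensions \cite{Sc}.

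Section \ref{prelim} fixes notation and lists the results we quote. Section \ref{blocks} proves the integrality theorem and develops blocks. The factorization results are in Section \ref{factorization}, and the consequences for solvability are in Section \ref{solvability}.

\section{Preliminaries}\label{prelim}

We work over $\mathbb C$ and use \cite{EGNO} as a general reference. We write $\zeta_n=e^{2\pi i/n}$, and $x\doteq y$ means that $x$ is $y$ times a root of unity. A \emph{valuation over $p$} is a valuation $v$ of $\overline\Q$ with $v(p)=1$.

\subsection{Fusion categories}

We denote by $\OC$ the set of isomorphism classes of simple objects of a fusion category $\C$, and by $\GC$ its group of invertibles. In matrix indices, the unit $\mathbf 1$ is written $0$. The category is \emph{perfect} if $\GC$ is trivial, \emph{weakly integral} if $\FPdim(\C)\in\Z$, and \emph{integral} if every object has integer Frobenius-Perron dimension.

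In a weakly integral category, $\FPdim(X)^2\in\Z$ for $X$ simple, and the dimension of a fusion subcategory divides $\FPdim(\C)$, see \cite[Section 8]{ENO1}. We always give such a category the spherical structure for which dimensions are Frobenius-Perron dimensions.

Solvability is preserved by Morita equivalence, Deligne products, fusion subcategories, and extensions and equivariantizations by solvable groups \cite[Proposition 4.5]{ENO2}. Fusion categories of dimension $p^bq^c$, with $p,q$ prime, are solvable \cite[Theorem 1.6]{ENO2}.

\subsection{Modular tensor categories}

Let $\C$ be an MTC, with dimensions $d_X$ and twists $\theta_X$. Let $s_{XY}$ be the trace of the double braiding of $X^*$ and $Y$. The $d_X$ are nonzero real algebraic integers, the $\theta_X$ are roots of unity, and $\dim(\C)=\sum_Xd_X^2$. The characters of the Grothendieck ring are the maps
\[\chi_Y(X)=s_{XY}/d_Y,\qquad Y\in\OC,\]
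and their values are algebraic integers.

The centralizer of a fusion subcategory $\mathcal K$ satisfies $\dim(\mathcal K)\dim(\mathcal K')=\dim(\C)$. If $\mathcal K\cap\mathcal K'=\vecg$, then $\C\cong\mathcal K\boxtimes\mathcal K'$, see \cite{M}.

Suppose that $\C$ is weakly integral. For $g\in\GC$, the number $\lambda_g(X)=s_{Xg}/d_X$ is the inverse of the scalar by which the double braiding of $g$ and $X$ acts. It is multiplicative in $g$, and $\chi_{g\otimes Y}(X)=\lambda_g(X)\chi_Y(X)$. The twist is a quadratic form on $\GC$. An invertible object of order 2 is a \emph{boson} if its twist is $1$, and a \emph{fermion} if its twist is $-1$. A boson generates a Tannakian subcategory $\Rep(\Z_2)$.

\begin{lemma}\label{sylow}
Let $\C$ be a weakly integral MTC of dimension $2^a$ times an odd number. If $\GC$ has a subgroup of order $2^a$, then $\C$ splits with $\cP$ pointed.
\end{lemma}
\begin{proof}
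Let $\cP$ be generated by this subgroup. Then $\cP'$ is odd-dimensional, so $\cP\cap\cP'=\vecg$.
\end{proof}

We use the following facts from \cite[Section 4]{DGNO}. If $\mathcal E=\Rep(G)\subseteq\C$ is Tannakian, then $\C_G^0=(\mathcal E')_G$ is an MTC of dimension $\dim(\C)/|G|^2$, and it is integral if $\mathcal E'$ is. As a fusion category, $\C$ is a $G$-equivariantization of a $G$-extension of $\C_G^0$. The free module functor $F\colon\mathcal E'\to\C_G^0$ is a ribbon functor, and $G$ permutes the simple summands of $F(X)$ transitively when $X$ is simple. For $G$ abelian,
\begin{equation}\label{hom}
\Hom(F(X),F(Y))\cong\bigoplus_{g\in\mathcal G(\mathcal E)}\Hom(X,g\otimes Y).
\end{equation}

\subsection{The modular representation}

Let $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and put $S=s/\sqrt{\dim(\C)}$. There are a root of unity $\xi$ and a unitary representation $\rho$ of $\SL_2(\Z)$ with
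\[\rho(\fs)=S,\qquad \rho(\ft)=T=\xi\diag(\theta_X).\]
The matrix $S$ is symmetric, and $S^2$ is the permutation matrix of $X\mapsto X^*$, see \cite[Section 3.1]{BK}.

Let $N$ be the order of $T$. By \cite[Theorem II]{DLN}, $\rho$ factors through $\SL_2(\Z/N)$ and has entries in $K=\Q(\zeta_N)$. By the same theorem, if $\sigma\in\Gal(K/\Q)$ sends $\zeta_N$ to $\zeta_N^\ell$, then
\begin{equation}\label{galois}
G_\sigma:=\sigma(S)S^{-1}=\rho(\diag(\ell,\ell^{-1}))
\end{equation}
is a signed permutation matrix, and $\sigma^2(T)=G_\sigma TG_\sigma^{-1}$.

Fix a prime $p$ and write $N=p^kN'$ with $p\nmid N'$. Then $\SL_2(\Z/N)=\Gamma_p\times\Gamma_{p'}$, where $\Gamma_p=\SL_2(\Z/p^k)$ and $\Gamma_{p'}=\SL_2(\Z/N')$. Decompose $\fs=\fs_p\fs_{p'}$ and $\ft=\ft_p\ft_{p'}$ accordingly, and set
\[A=\rho(\fs_p),\qquad B=\rho(\fs_{p'}),\qquad T_p=\rho(\ft_p),\qquad T_{p'}=\rho(\ft_{p'}).\]
Thus $S=AB$, the diagonal matrices $T_p$ and $T_{p'}$ are the $p$-part and the $p'$-part of $T$, and both $A$ and $T_p$ commute with $B$ and $T_{p'}$.

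\begin{lemma}\label{local}
The matrices $A$ and $B$ are symmetric, and
\begin{equation}\label{relation}
AT_p\overline A=T_p^{-1}\,\overline A\,T_p^{-1}.
\end{equation}
The entries of $\rho(\Gamma_p)$ lie in $\Q(\zeta_{p^k})$. If $\sigma\in\Gal(K/\Q(\zeta_{N'}))$, then $\sigma(A)=G_\sigma A$.
\end{lemma}
\begin{proof}
Exchanging the two diagonal entries is an anti-automorphism of $\SL_2$ that fixes $\fs$ and $\ft$. It therefore corresponds to transposition under $\rho$. It also fixes $\fs_p$ and $\fs_{p'}$, so $A$ and $B$ are symmetric. Hence $A^{-1}=\overline A$, and \eqref{relation} is the image of the $p$-component of $\fs\ft\fs^{-1}=\ft^{-1}\fs^{-1}\ft^{-1}$.

For $\sigma$ and $\ell$ as in \eqref{galois}, we have $\sigma(\rho(g))=\rho(\diag(\ell,1)\,g\diag(\ell,1)^{-1})$, since this holds for $g=\fs$ and $g=\ft$. Taking $\ell\equiv1\pmod{p^k}$ gives the second claim. Taking $\ell\equiv 1\pmod{N'}$ gives the third.
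\end{proof}

For a cyclotomic number $z$, let $\mu(z)$ be the average of $|z'|^2$ over the Galois conjugates $z'$ of $z$. Complex conjugation commutes with $\Gal(K/\Q)$, so all Galois conjugates of $A$ are unitary, and
\begin{equation}\label{rowsum}
\sum_Y\mu(A_{XY})=1\qquad\text{for all }X\in\OC.
\end{equation}

We use three elementary facts about these numbers.
\begin{itemize}
\item If $z$ is a nonzero cyclotomic integer, then $\mu(z)\ge1$, with equality only for roots of unity. This follows from the AM-GM inequality and Kronecker's theorem.
\item If $z\in\Z[\zeta_{2^k}]$, then $\mu(z)\in\Z$, because the conjugates of a power of $\zeta_{2^k}$ have average $0$ or $\pm1$.
\item The field $\Q(\zeta_{p^k})$ has only one prime over $p$. So, for $v$ over $p$ and $z\in\Z[\zeta_{p^k},1/p]$, we have $v(\bar z)=v(z)$, and $z$ is an algebraic integer as soon as $v(z)\ge0$.
\end{itemize}

\subsection{Reshetikhin-Turaev invariants}

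Let $\tau$ be the invariant that $\C$ assigns to a closed oriented 3-manifold containing an oriented link colored by simple objects, normalized by $\tau(S^2\times S^1)=1$. Link framings and the framing anomaly change $\tau$ only by roots of unity, and we only need $\tau$ up to $\doteq$. We use two standard properties of the associated topological field theory, see \cite[Chapters III and IV]{T}.

First, consider a closed oriented surface with finitely many colored points, each with a tangent direction. It has a finite-dimensional state space. Isotopy classes of diffeomorphisms preserving these data act on it projectively, with a cocycle whose values are roots of unity. A Dehn twist around a single point acts by a root of unity. If $\phi$ acts by the operator $\Phi$, then
\begin{equation}\label{trace}
\tau(M_\phi)\doteq\tr\Phi,
\end{equation}
where $M_\phi$ is the mapping torus, with the link swept out by the colored points.

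Second, let $\Sigma_r$ be a sphere with $r$ holes and boundary circles $c_1,\dots,c_r$, and let $h$ be the circle factor of $\Sigma_r\times S^1$. Given coprime pairs $(\beta_j,\alpha_j)$ with $\alpha_j>0$, glue in $r$ solid tori with meridians $\alpha_jc_j+\beta_jh$. Orient their cores along $h$ and color them by $X_1,\dots,X_r$. For the appropriate orientation, the resulting Seifert manifold $M$ satisfies
\begin{equation}\label{seifert}
\tau(M)\doteq\sum_{W\in\OC}S_{0W}^{\,2-r}\prod_{j=1}^r\rho(g_j)_{WX_j},
\end{equation}
where $g_j\in\SL_2(\Z)$ has first column $(\beta_j,\alpha_j)$. Indeed, by the Verlinde formula, $\Sigma_r\times S^1$ defines the multilinear form $\sum_WS_{0W}^{2-r}\prod_j(Sx_j)_W$ on the state space of the torus, and the $j$-th solid torus supplies the vector $x_j\doteq\rho(\fs^{-1}g_j)X_j$. See \cite{H} for the rational surgery formula in an arbitrary MTC.

Two elements of $\SL_2(\Z/N)$ with the same first column differ on the right by a power of $\ft$. So we may replace $g_j$ in \eqref{seifert} by any element of $\SL_2(\Z/N)$ with first column $(\beta_j,\alpha_j)$ modulo $N$.

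\section{Integrality and blocks}\label{blocks}

In this section, $\C$ is an arbitrary MTC, $p$ is a prime, and $v$ is a valuation over $p$.

\subsection{Integrality away from $p$}

Choose a power $Q>1$ of $p$ with $Q\equiv0\pmod{p^k}$ and $Q\equiv1\pmod{N'}$.

\begin{lemma}\label{key}
For all $X,Y,Z\in\OC$, the numbers
\[y_1=B_{YX}\,\frac{A_{YZ}}{S_{0Y}},\qquad y_Q=B_{YX}\left(\frac{A_{YZ}}{S_{0Y}}\right)^{Q}\]
are algebraic integers, and $v(y_1)=0$ if and only if $v(y_Q)=0$.
\end{lemma}
\begin{proof}
Put $L=Q^2(Q-1)^2$. Let $M$ be the Seifert manifold given by the coprime pairs
\[(\beta_1,\alpha_1)=(1-Q,\,Q^2),\quad(\beta_2,\alpha_2)=((Q-1)^3-Q^3,\,L),\quad(\beta_3,\alpha_3)=(Q,\,(Q-1)^2),\]
with cores colored by $X$, $Y^*$ and $Z$. Modulo $N$, these pairs are the first columns of $\fs_{p'}$, $\fs^2$ and $\fs_p$. Since $(S^2)_{WY^*}=\delta_{WY}$, formula \eqref{seifert} gives $\tau(M)\doteq y_1$.

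We next write $M$ as a mapping torus. The assignment
\[\psi(h)=L,\qquad\psi(c_1)=(Q-1)^3,\qquad\psi(c_2)=Q^3-(Q-1)^3,\qquad\psi(c_3)=-Q^3\]
vanishes on $c_1+c_2+c_3$ and on the three meridians. It thus defines a homomorphism $\psi\colon H_1(M)\to\Z$, which is onto. On $\Sigma_3\times S^1$, represent $\psi$ by a map $(x,w)\mapsto\kappa(x)w^L$ to $S^1$, with $\kappa\colon\Sigma_3\to S^1$ of constant speed on the boundary. This map is constant along the meridians. So it extends to a map $M\to S^1$ that is equivariant, with weight $L$, for the circle action on $M$.

Such a map is a fiber bundle. Its monodromy $\phi$ is the action of $\zeta_L$, so $\phi^L=\mathrm{id}$, and its fiber is connected because $\psi$ is onto. The three cores are orbits of the circle action, so they are swept out by three finite orbits of $\phi$. Hence $M=M_\phi$.

The mapping torus $\widetilde M$ of $\phi^Q$ is the cyclic cover of $M$ defined by $\psi$ modulo $Q$. Modulo $Q$, the map $\psi$ kills $h$ and $c_3$, and sends $c_1$ and $c_2$ to generators. Over $\Sigma_3\times S^1$ the cover is therefore $\Sigma_{Q+2}\times S^1$. The circle $c_3$ has $Q$ lifts, and for $j=1,2$ the preimage of $c_j$ is one circle $\tilde c_j$ of degree $Q$. For $j=1,2$, the $j$-th meridian lifts to $(\alpha_j/Q)\tilde c_j+\beta_jh$. So $\widetilde M$ is given by the pairs
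\[(1-Q,\,Q),\qquad((Q-1)^3-Q^3,\,Q(Q-1)^2),\qquad Q\text{ copies of }(Q,\,(Q-1)^2),\]
with colors $X$, $Y^*$ and $Z$. These are again the first columns of $\fs_{p'}$, $\fs^2$ and $\fs_p$ modulo $N$. Formula \eqref{seifert} with $r=Q+2$ gives $\tau(\widetilde M)\doteq y_Q$.

Choose tangent directions at the colored points, and modify $\phi$ by local rotations so that it preserves them. The $L$-th power of the modified map is isotopic to a product of Dehn twists around single points. Its operator $\Phi$ therefore has finite order. By \eqref{trace},
\[y_1\doteq\tr\Phi,\qquad y_Q\doteq\tr(\Phi^Q).\]
The eigenvalues of $\Phi$ are roots of unity. Hence both traces are algebraic integers, and $(\tr\Phi)^Q\equiv\tr(\Phi^Q)\pmod p$. The lemma follows.
\end{proof}

\begin{theorem}\label{integrality}
For every MTC and every prime $p$, the entries of $\rho(\Gamma_p)$ lie in $\Z[\zeta_{p^k},1/p]$. The entries of $\rho(\Gamma_{p'})$ have non-negative valuation for every valuation over $p$.
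\end{theorem}
\begin{proof}
From $S=AB$ and the symmetry of $B$ we get
\[\sum_ZB_{0Z}\,\frac{A_{0Z}}{S_{00}}=1.\]
The summands are algebraic integers by Lemma \ref{key}, so one of them has valuation $0$. For that $Z$, the same lemma gives
\[v(B_{0Z})+v(A_{0Z}/S_{00})=0=v(B_{0Z})+Q\,v(A_{0Z}/S_{00}).\]
Hence $v(A_{0Z}/S_{00})=0$. Since $B_{0X}A_{0Z}/S_{00}$ is an algebraic integer, we get $v(B_{0X})\ge0$ for all $X$.

Now let $Y$ be arbitrary. As $S_{0Y}=\sum_ZA_{YZ}B_{0Z}$, some $Z$ satisfies $v(A_{YZ}/S_{0Y})\le0$. Lemma \ref{key} then gives $v(B_{YX})\ge0$ for all $X$. The finite group $\rho(\Gamma_{p'})$ is generated by $B$ and $T_{p'}$, so the second assertion holds.

For every prime $q\ne p$ we have $\Gamma_p\subseteq\Gamma_{q'}$. The first assertion thus follows from the second, applied to each such $q$, together with Lemma \ref{local}.
\end{proof}

\begin{remark}
For $\C=\mathcal Z(\vecg_G)$, one has $|B_{00}|=|\{g\in G:g^Q=1\}|/|G|$. So Theorem \ref{integrality} extends the theorem of Frobenius that the order of a Sylow $p$-subgroup divides the number of $p$-elements. Categorical versions of Frobenius' theorem were proposed by Shimizu \cite{Sh}.
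\end{remark}

\subsection{Blocks}

Let $\Lambda$ be the valuation ring of $v$ in $K$, with maximal ideal $\mathfrak p$. Let $R$ be the Grothendieck ring of $\C$ with coefficients in $\Lambda$. We view its elements as column vectors, so that $\chi_Y(x)=(Sx)_Y/S_{0Y}$. Two simple objects $X,Y$ are in the same \emph{block} if $\chi_X\equiv\chi_Y\pmod{\mathfrak p}$ on $R$. We write $\Delta$ for the block of $\mathbf 1$.

The characters embed $R$ in $\Lambda^{\OC}$ as a subalgebra of finite colength. The indicator function of each block lies in $R$. Indeed, by the Chinese remainder theorem, some $x\in R$ is congruent to it modulo $\mathfrak p$, and the powers $x^{p^j}$ converge to it $\mathfrak p$-adically.

By Theorem \ref{integrality}, for each $Z\in\OC$ the vectors $u_Z=B^{-1}Z$ and $u'_Z=S^{-2}BZ$ lie in $R$. They satisfy
\begin{equation}\label{u}
\chi_Y(u_Z)=A_{YZ}/S_{0Y},\qquad\chi_Y(u'_Z)=\overline{A_{YZ}}/S_{0Y}.
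\end{equation}
The coefficient of $\mathbf 1$ in $x\in R$ is $\sum_YS_{0Y}^2\chi_Y(x)$. Applying this to $xu_Zu'_Z$ gives
\begin{equation}\label{average}
\sum_Y|A_{YZ}|^2\chi_Y(x)\in\Lambda\qquad\text{for all }x\in R,\ Z\in\OC.
\end{equation}

\begin{proposition}\label{principal}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A_{XY}=0$ unless $X$ and $Y$ are in the same block.
\item If $X,Y\in\Delta$ and $v(d_Y)=0$, then $v(A_{XY})=v(S_{0X})$. In particular, $X\in\Delta$ if and only if $A_{0X}\neq0$.
\item If $X\in\Delta$, then $\theta_X$ has $p$-power order, $X^*\in\Delta$, and $A_{0X^*}=A_{0X}$.
\item If $X\in\Delta$ and $Y\in\OC$, then $S_{XY}=\sum_ZA_{XZ}B_{ZY}$, where $Z$ runs over the elements of $\Delta$ whose twist is the $p$-part of $\theta_Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\beta$ be a block and $Z\in\OC$. The number $\sum_{Y\in\beta}|A_{YZ}|^2$ lies in $\Lambda$ by \eqref{average}, and in $\Z[\zeta_{p^k},1/p]$ by Theorem \ref{integrality}. So it is an algebraic integer. All its conjugates lie in $[0,1]$, so it is $0$ or $1$. Thus each column of $A$ is supported in a single block.

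If $A_{XY}\ne0$, then by \eqref{relation} there is a $Z$ with $A_{XZ}\ne0$ and $A_{YZ}\neq0$. So $X$ and $Y$ are in the same block.

(b) In the proof of Theorem \ref{integrality} we found $Z$ with $v(A_{0Z}/S_{00})=0$, and $Z\in\Delta$ by (a). The element $\chi_Z(u_0)=A_{0Z}/(d_ZS_{00})$ of $\Lambda$ has valuation at most $0$, so it is a unit. Hence $\chi_X(u_0)$ is a unit for all $X\in\Delta$, which says that $v(A_{0X})=v(S_{0X})$.

Now let $Y\in\Delta$ with $v(d_Y)=0$. Then $\chi_0(u_Y)=A_{0Y}/S_{00}$ is a unit. Therefore so is $\chi_X(u_Y)=A_{XY}/S_{0X}$, for all $X\in\Delta$.

(c) The matrix $A$ commutes with $T_{p'}$ and with $S^2$, and $A_{0X}\ne0$.

(d) This follows from $S=AB$, parts (a) and (c), and the fact that $B$ commutes with $T_p$.
\end{proof}

By (c), the restriction of $T_p$ to $\Delta$ is $\diag(\theta_X)$ times a root of unity. So \eqref{relation} gives a root of unity $\omega$ such that
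\begin{equation}\label{relationDelta}
\sum_{W\in\Delta}A_{XW}\,\theta_W\,\overline{A_{YW}}=\omega\,\theta_X^{-1}\theta_Y^{-1}\,\overline{A_{XY}}\qquad\text{for all }X,Y\in\Delta.
\end{equation}

\section{Factorization}\label{factorization}

From now on, $p=2$.

\subsection{MTCs of dimension not divisible by 4}

In this subsection we make no assumption of integrality or pseudo-unitarity.

\begin{theorem}\label{semion}
Let $\C$ be any MTC such that $\dim(\C)/4$ is not an algebraic integer. Then either $\dim(\C)$ is coprime to 2, or $\C\cong\Ct\boxtimes\sem$ for an MTC $\Ct$ with $\dim(\Ct)$ coprime to 2.
\end{theorem}
\begin{proof}
By Proposition \ref{principal}(b), $v(\dim(\C))=-2v(A_{00})$ for every $v$ over 2. This value is independent of $v$, since $A_{00}\in\Q(\zeta_{2^k})$. The hypothesis therefore says that $v(A_{00})>-1$.

For $X\in\Delta$ we have $v(2A_{0X})=1+v(A_{00})+v(d_X)>0$. So $2A_{0X}$ is a nonzero element of $\Z[\zeta_{2^k}]$ that is not a root of unity, and $\mu(2A_{0X})\ge2$. By \eqref{rowsum}, $|\Delta|\le2$.

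If $\Delta=\{\mathbf 1\}$, then $|A_{00}|=1$. So $v(A_{00})=0$, and $\dim(\C)$ is coprime to 2.

Suppose that $\Delta=\{\mathbf 1,x\}$. Orthogonality of the two rows of $A$ indexed by $\Delta$ turns the $(0,x)$ entry of \eqref{relationDelta} into
\[(1-\theta_x)A_{00}\overline{A_{0x}}=\omega\,\theta_x^{-1}\overline{A_{0x}}.\]
Hence $\theta_x\ne1$ and $A_{00}\doteq(1-\theta_x)^{-1}$. All conjugates of $A_{00}$ have absolute value at most 1, and $|1-\zeta_{2^j}|<1$ for $j\ge3$. So $\theta_x$ has order 2 or 4. Order 2 would give $v(A_{00})=-1$. Thus $\theta_x=\pm i$ and $v(\dim(\C))=1$, and all four entries of $A$ on $\Delta$ have absolute value $1/\sqrt2$.

Since $\theta_x\neq1$, the sum in Proposition \ref{principal}(d) has at most one term. It follows that $|S_{xY}|=|S_{0Y}|$, that is, $|\chi_Y(x)|=1$, for all $Y$. One of the characters $\chi_Y$ is $\FPdim$, so $x$ is invertible. It is self-dual by Proposition \ref{principal}(c), and its double braiding with itself is $\theta_x^{-2}=-1$. So $x$ generates a semion category, and we take $\Ct$ to be its centralizer.
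\end{proof}

The Ising categories have dimension 4, so the hypothesis cannot be relaxed to allow divisibility by 4.

\subsection{Integral MTCs of dimension not divisible by 16}

In this subsection, $\C$ is an integral MTC of dimension $2^a$ times an odd number, with $a\le3$. Thus $v(A_{00})=v(S_{00})=-a/2$. For $X\in\Delta$, put $n_X=A_{0X}/A_{00}$.

\begin{lemma}\label{size}
We have $|\Delta|=2^a$ and $|A_{00}|^2=2^{-a}$. For all $X\in\Delta$, the dimension $d_X$ is odd and $n_X=\pm1$.
\end{lemma}
\begin{proof}
Since $\C$ is integral, each $\sigma$ multiplies row $0$ of $S$ by a sign. So row $0$ of $G_\sigma$ is plus or minus row $0$ of the identity matrix. By Lemma \ref{local}, every Galois automorphism multiplies row $0$ of $A$ by a sign. Hence $n_X$ and $c=2^a|A_{00}|^2$ are rational.

By Theorem \ref{integrality}, $cn_X^2=2^a|A_{0X}|^2$ lies in $\Z[1/2]$. By Proposition \ref{principal}(b), $v(c)=0$ and $v(n_X)=v(d_X)\geq 0$. So the $cn_X^2$ are positive integers, and their sum is $2^a$. In particular $c\in\{1,3,5,7\}$ is square-free, which forces $n_X\in\Z$. Then $c$ divides $2^a$, so $c=1$ and
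\[\sum_{X\in\Delta}n_X^2=2^a\le8,\qquad n_0=1.\]

It remains to exclude $n_W=\pm2$ for some $W\in\Delta$. In that case $a=3$, and $\Delta$ has four other elements $Y$, all with $n_Y=\pm1$ and hence with $d_Y$ odd. Proposition \ref{principal}(b) gives $v(A_{WY})=v(S_{0W})=-1/2$ for each of them. So $\sqrt2A_{WY}$ is a nonzero cyclotomic integer, and $\mu(A_{WY})\ge1/2$. Four such entries in row $W$ contradict \eqref{rowsum}.
\end{proof}

For $X,Y\in\Delta$, define $H(X,Y)=n_Xn_YA_{XY}/A_{00}$. The group law in the next lemma need not be related to the tensor product.

\begin{lemma}\label{metric}
The set $\Delta$ has an abelian group law $+$, with neutral element $\mathbf 1$, for which $H$ is a non-degenerate symmetric bicharacter. Moreover, for all $X,Y\in\Delta$,
\begin{equation}\label{quadratic}
\theta_{X-Y}=\theta_X\theta_YH(X,Y).
\end{equation}
In particular, $H(X,X)=\theta_X^{-2}$.
\end{lemma}
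\begin{proof}
Since $A_{00}^{-1}=2^a\overline{A_{00}}$, each $H(X,Y)$ lies in $\Z[\zeta_{2^k},1/2]$. It has valuation $0$ by Proposition \ref{principal}(b) and Lemma \ref{size}, so it is a nonzero algebraic integer. By \eqref{rowsum}, $\sum_Y\mu(H(X,Y))=2^a=|\Delta|$. Hence all $H(X,Y)$ are roots of unity. The matrix $H$ is symmetric, its rows are orthogonal, and $H(0,Y)=1$.

Let $R_\Delta$ be the algebra of functions $W\mapsto\chi_W(x)$ on $\Delta$, for $x\in R$. If the values of a function in $R_\Delta$ are units of $\Lambda$, then its inverse is a polynomial in it over $\Lambda$, and so lies in $R_\Delta$. By \eqref{u}, $H(X,W)=n_X\chi_W(u_X)/\chi_W(u_0)$. So the rows of $H$ and their inverses lie in $R_\Delta$. Now \eqref{average}, applied to column $0$ of $A$, shows that
\[\frac1{|\Delta|}\sum_{W\in\Delta}H(X,W)H(Y,W)\overline{H(Z,W)}\in\Lambda\qquad\text{for all }X,Y,Z\in\Delta.\]
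This number also lies in $\Z[\zeta_{2^k},1/2]$, so it is an algebraic integer.

We conclude by Burnside's classical argument. An average of roots of unity that is an algebraic integer is zero unless all the terms are equal. Here the term $W=\mathbf 1$ is 1. Given $X$ and $Y$, the average is nonzero for some $Z$, because the rows of $H$ form a basis. For this $Z$ we have $H(X,-)H(Y,-)=H(Z,-)$. Thus the rows of $H$ form a group under pointwise multiplication, and we set $X+Y=Z$. The first assertion follows.

Equation \eqref{relationDelta} now reads
\[2^{-a}\sum_{W\in\Delta}H(X-Y,W)\theta_W=\omega\,\overline{A_{00}}\,\bigl(\theta_X\theta_YH(X,Y)\bigr)^{-1}.\]
So $\theta_X\theta_YH(X,Y)$ depends only on $X-Y$. Comparing the pairs $(X,Y)$ and $(X-Y,\mathbf 1)$ gives \eqref{quadratic}.
\end{proof}

\begin{lemma}\label{invertibles}
The set $\GC\cap\Delta$ is a subgroup of $\GC$ containing all elements of 2-power order. Tensoring with any of its elements preserves $\Delta$.
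\end{lemma}
\begin{proof}
An invertible object $g$ lies in $\Delta$ exactly when $\lambda_g(X)d_X\equiv d_X\pmod{\mathfrak p}$ for all $X$. This holds if $g$ has 2-power order, since then $\lambda_g(X)\equiv1$. If $g,Y\in\Delta$, then $\chi_{g\otimes Y}(X)=\lambda_g(X)\chi_Y(X)\equiv\lambda_g(X)d_X\equiv d_X$, so $g\otimes Y\in\Delta$.
\end{proof}

\begin{proposition}\label{integralcase}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\C$ splits with $\cP$ pointed.
\item $\C$ contains a boson.
\item $\C$ contains no fermion, it has a Tannakian subcategory $\Rep(\Z_3)$, and $\C^0_{\Z_3}$ splits with $\cP$ pointed and containing three fermions.
\end{enumerate}
\end{proposition}
\begin{proof}
Proposition \ref{principal}(d) gives the following statement, which we use repeatedly.
\begin{itemize}
\item[$(*)$] For $Y\in\Delta$, the function $X\mapsto n_Xs_{XY}$ on $\Delta$ is a linear combination of the characters $H(-,Z)$ with $Z\in\Delta$ and $\theta_Z=\theta_Y$.
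\end{itemize}
Let $I=\{Z\in\Delta:\theta_Z=1\}$. It is closed under duality. Put $\delta(X)=n_Xd_X$, and let $\perp$ denote orthogonality for $H$. By $(*)$ with $Y=\mathbf 1$, we have $\delta(X)=\delta(\mathbf 1)=1$ for $X\in I^\perp$. So every element of $I^\perp$ is an invertible object.

Suppose that $|I|=1$. Then all of $\Delta$ is invertible. By Lemma \ref{invertibles}, it is a subgroup of $\GC$ of order $2^a$, and Lemma \ref{sylow} gives (1).

Suppose that $I=\{\mathbf 1,b\}$ has two elements. Then $b\cong b^*$, and $b\in I^\perp$ because $H(b,b)=1$. So $b$ is a boson, and (2) holds.

From now on, suppose that $|I|\ge3$. A subgroup $J\subseteq\Delta$ on which $H$ is trivial has $|J|^2\le|J||J^\perp|\le8$, so $|J|\le2$. Let $e,m\in I$ be distinct and different from $\mathbf 1$. Since $H(e,e)=H(m,m)=1$, both have order 2 for $+$, and $H(e,m)=-1$. Put $f=e+m$, so that $\theta_f=-1$ by \eqref{quadratic}.

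The form $H$ is non-degenerate on $U=\{\mathbf 1,e,m,f\}$. Hence either $a=2$ and $\Delta=U$, or $a=3$ and $\Delta=U\oplus U^\perp$ with $U^\perp=\{\mathbf 1,z\}$. In the latter case $H(z,z)=-1$, so by \eqref{quadratic} all elements outside $U$ have twist $\pm i$. In both cases $I=\{\mathbf 1,e,m\}$, and $f$ is the only element of $\Delta$ with twist $-1$.

Applying $(*)$ with $Y=f$, and evaluating at $X=\mathbf 1$ to find the coefficient, gives $n_Xs_{Xf}=d_fH(X,f)$. In particular,
\begin{equation}\label{sef}
s_{ef}=-n_ed_f,\qquad s_{mf}=-n_md_f.
\end{equation}
As $s_{ef}/d_e$ is an algebraic integer, $d_e$ divides $d_f$. Likewise $d_m$ divides $d_f$. Next, each of the characters $\varphi=H(-,Z)$ with $Z\in I$ satisfies $\varphi(f)=\varphi(e)+\varphi(m)-\varphi(\mathbf 1)$. By $(*)$, so does $\delta$:
\begin{equation}\label{linear}
\delta(f)=\delta(e)+\delta(m)-1.
\end{equation}

We may assume that $d_m\le d_e$. By \eqref{linear}, the odd number $d_e$ divides the even number $\delta(m)-1$. So either $\delta(m)=1$, or $2d_e\le d_m+1\le d_e+1$. In both cases $d_m=1$. If $m\cong m^*$, then $m$ is a boson and (2) holds.

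It remains to treat the case $m^*\cong e$. By Lemma \ref{invertibles}, $m\otimes m\in\Delta$. It has twist $\theta_m^4=1$, and it is neither $\mathbf 1$ nor $m$, so it is $e$. Thus $m$ has order 3 in $\GC$ and generates a Tannakian subcategory $\mathcal E=\Rep(\Z_3)$.

By \eqref{sef}, $\lambda_m(f)=-n_m$. This is a cube root of unity, so $n_m=-1$ and $f\in\mathcal E'$. Also $n_e=n_m$ by Proposition \ref{principal}(c), so \eqref{linear} gives $d_f=3$. A fermion would lie in $\Delta$ by Lemma \ref{invertibles}, and so would equal $f$. Hence $\C$ has no fermion.

The objects $m\otimes f$ and $f^*$ lie in $\Delta$ and have twist $-1$, so both are isomorphic to $f$. By \eqref{hom}, the object $F(f)$ of $\mathcal M=\C^0_{\Z_3}$ has a three-dimensional endomorphism algebra. It is therefore a sum of three non-isomorphic simple objects. They are invertible because $d_f=3$, and they have twist $-1$. Duality permutes the three summands, so it fixes one of them. Since $\Z_3$ permutes them transitively, all three are self-dual. So $\mathcal M$ contains three fermions, and the Sylow 2-subgroup of $\mathcal G(\mathcal M)$ has order at least 4.

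If $a=3$, then $z\in I^\perp$ is invertible. Choose an odd $j$ such that $z'=z^{\otimes j}$ has 2-power order. Then $\theta_{z'}=\theta_z^{j^2}=\pm i$, and $z'$ centralizes $m$ because their orders are coprime. So $F(z')$ is a fifth element of that Sylow subgroup.

In both cases $\mathcal G(\mathcal M)$ has a subgroup of order $2^a$. As $\FPdim(\mathcal M)=\FPdim(\C)/9$, Lemma \ref{sylow} gives (3).
\end{proof}

\subsection{Weakly integral MTCs}

To pass to the weakly integral case, we use the product with an Ising category that underlies the 16-fold way, see \cite{BGHNPRW}.

\begin{theorem}\label{main}
Let $\C$ be a weakly integral MTC with $16\nmid\FPdim(\C)$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\C$ splits.
\item $\C$ has a Tannakian subcategory $\Rep(\Z_2)$, and $\C^0_{\Z_2}$ splits with $\cP=\vecg$ or $\cP=\sem$.
\item $\C$ has a Tannakian subcategory $\Rep(\Z_3)$, and $\C^0_{\Z_3}$ splits with $\cP$ pointed and containing three fermions.
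\end{enumerate}
\end{theorem}
\begin{proof}
If $\C$ contains a boson, then $\C^0_{\Z_2}$ has dimension not divisible by 4, and (ii) follows from Theorem \ref{semion}. If $\C$ is integral, the theorem then follows from Proposition \ref{integralcase}. So assume that $\C$ is not integral and has no boson. We show that it splits.

Let $\sigma\in\Gal(K/\Q)$. By \eqref{galois}, row $0$ of $\sigma(S)$ is, up to sign, row $g$ of $S$ for some $g=g_\sigma\in\OC$. Since $\sigma(S_{00})=\pm S_{00}$, the object $g$ is invertible, and
\[\lambda_g(X)=\sigma(d_X)/d_X=\pm1\qquad\text{for all }X\in\OC.\]
Thus $g\otimes g$ centralizes $\C$, so $g\otimes g\cong\mathbf 1$. Also $\lambda_g(g)=1$, so $\theta_g=\pm1$. Finally, $\sigma^2(T)=G_\sigma TG_\sigma^{-1}$ gives $\theta_g=\sigma^2(T_{00})/T_{00}$.

If $\sigma$ fixes $\zeta_{2^k}$, the last formula shows that $\theta_g$ has odd order. Then $\theta_g=1$, and $g\cong\mathbf 1$ because $\C$ has no boson. So every $d_X$ lies in $\Q(\zeta_{2^k})$, and hence in $\Z\cup\sqrt2\,\Z$. Choose $\sigma$ with $\sigma(\sqrt2)=-\sqrt2$. Then $g=g_\sigma$ is a fermion, and its centralizer $\C_0$ is spanned by the simple objects of integer dimension.

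Let $\mathcal I$ be an Ising MTC. It has dimension 4, and its fermion $\epsilon$ does not centralize its simple object of dimension $\sqrt2$. The object $g\boxtimes\epsilon$ is a boson of $\C\boxtimes\mathcal I$, and its centralizer is integral. Therefore $\C^\sharp=(\C\boxtimes\mathcal I)^0_{\Z_2}$ is an integral MTC of the same dimension as $\C$. By \eqref{hom}, $F$ embeds $\C_0$ in $\C^\sharp$. Comparing dimensions, we see that its image is the centralizer of the fermion $g$ in $\C^\sharp$.

We claim that $\C^\sharp$ splits. Since it contains a fermion, Proposition \ref{integralcase} shows that it either splits or contains a boson $b$. Such a $b$ does not lie in $\C_0$, so it does not centralize $g$. Then $b$ and $g$ generate a pointed modular subcategory of dimension 4. Its centralizer has dimension not divisible by 4, and so splits by Theorem \ref{semion}. This proves the claim.

Write $\C^\sharp\cong\cP\boxtimes\Ct$. The object $g$ has order 2, so it lies in $\cP$. Hence $\Ct\subseteq\C_0\subseteq\C$. The centralizer of $\Ct$ in $\C$ has dimension $\FPdim(\cP)$, so $\C$ splits.
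\end{proof}

\begin{remark}
The semion category satisfies only (i). The categories $\mathcal Z(\vecg_{S_3})$ and $\C(\mathfrak{sl}_3,3)$ are integral of dimension 36, with groups of invertibles $\Z_2$ and $\Z_3$ respectively. The first satisfies only (ii), and the second only (iii).
\end{remark}

\begin{corollary}\label{perfect}
A perfect weakly integral MTC of even dimension has dimension divisible by 16.
\end{corollary}
\begin{proof}
Otherwise Theorem \ref{main} applies. Cases (ii) and (iii) exhibit a non-trivial invertible object. In case (i), $\cP$ is a non-trivial solvable braided fusion category, so it has one too, by \cite[Proposition 4.5]{ENO2}.
\end{proof}

\subsection{Fusion categories of dimension congruent to 2 modulo 4}

We recall two facts from \cite[Sections 3 and 5]{DMNO}. First, let $E$ be a connected \'etale algebra in a non-degenerate braided fusion category $\C$. Its category of local modules $\C_E^0$ is Witt equivalent to $\C$ and has dimension $\FPdim(\C)/\FPdim(E)^2$. The categories $\C_G^0$ are of this form. Second, each Witt class contains a unique category with no non-trivial connected \'etale algebra, and it equals $\C_E^0$ for any $\C$ in the class and any maximal $E$.

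\begin{theorem}\label{fusion}
Every fusion category $\cA$ with $\FPdim(\cA)\equiv2\pmod4$ is a $\Z_2$-extension or a $\Z_2$-equivariantization of an odd-dimensional fusion category.
\end{theorem}
\begin{proof}
The center $\C=\mathcal Z(\cA)$ is a weakly integral MTC of dimension congruent to 4 modulo 8. We first show that it contains a boson. This is clear in case (ii) of Theorem \ref{main}.

In cases (i) and (iii) we obtain a Witt trivial category $\cP\boxtimes\Ct$, with $\FPdim(\cP)=4$ and $\Ct$ odd-dimensional. So $\cP$ is Witt equivalent to $\Ct^{\mathrm{rev}}$. If $\cP$ had no non-trivial connected \'etale algebra, then $\cP\cong(\Ct^{\mathrm{rev}})^0_E$ for some $E$. But then $\FPdim(\Ct)/4=\FPdim(E)^2$ would be an algebraic integer, which is absurd.

So $\cP$ has a non-trivial connected \'etale algebra. Its dimension is at most $\sqrt{\FPdim(\cP)}=2$, so it has the form $\mathbf 1\oplus b$ with $b$ a boson. This excludes (iii), where the three non-trivial simple objects of $\cP$ are fermions. In case (i), $b$ is a boson of $\C$.

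Thus $\mathcal Z(\cA)$ has a Tannakian subcategory $\Rep(\Z_2)$. The forgetful functor either maps it to $\vecg$ or embeds it in $\cA$. By \cite[Propositions 2.9 and 2.10]{ENO2}, $\cA$ is a $\Z_2$-extension in the first case and a $\Z_2$-equivariantization in the second, in both cases of a category of dimension $\FPdim(\cA)/2$.
\end{proof}

\begin{remark}
In particular, a fusion category of dimension congruent to 2 modulo 4 and larger than 2 has a proper non-trivial fusion subcategory. Liu, Palcoux and Ren interpolated the character rings of $\mathrm{PSL}(2,q)$ to fusion rings $\mathcal R_q$, as candidates for integral fusion categories that are not weakly group-theoretical \cite{LPR}. For even $q\ge4$, the ring $\mathcal R_q$ is simple of dimension $q(q^2-1)$. So it has no complex categorification when $q\equiv2\pmod4$ and $q\ge6$. The case $q=6$ was treated by other means in \cite{LPRV}.
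\end{remark}

\section{Solvability}\label{solvability}

It was shown in \cite{CCP} that the solvability of odd-dimensional MTCs is equivalent to that of MTCs of dimension congruent to 2 modulo 4. Theorem \ref{main} extends this reduction as far as the power of 2 allows.

\begin{lemma}\label{reduction}
Let $n$ be an odd positive integer, and suppose that all MTCs of Frobenius-Perron dimension dividing $n$ are solvable. Then all weakly integral MTCs of dimension dividing $8n$ are solvable.
\end{lemma}
\begin{proof}
By Theorem \ref{main}, such a category is a $G$-equivariantization of a $G$-extension of $\cP\boxtimes\Ct$, with $|G|\le3$. The factor $\cP$ has 2-power dimension, and the dimension of $\Ct$ divides $n$. Both factors are solvable, and the claim follows from \cite[Proposition 4.5]{ENO2}.
\end{proof}

\begin{corollary}
Let $p$ and $q$ be odd primes. Every MTC of Frobenius-Perron dimension $2^ap^bq^c$ with $a\le3$ is solvable, and so is every fusion category of Frobenius-Perron dimension $2p^bq^c$.
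\end{corollary}
\begin{proof}
The first claim follows from Lemma \ref{reduction} and \cite[Theorem 1.6]{ENO2}. The second follows in the same way from Theorem \ref{fusion}.
\end{proof}

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All odd-dimensional MTCs are solvable.
\item All weakly integral MTCs of dimension not divisible by 16 are solvable.
\item All weakly integral fusion categories of dimension not divisible by 4 are solvable.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{reduction} shows that (a) implies (b), and (a) is a special case of (c). Assume (b), and let $\cA$ be as in (c). Then $\mathcal Z(\cA)$ has dimension not divisible by 16, so it is solvable. It is Morita equivalent to $\cA\boxtimes\cA^{\mathrm{op}}$, which contains $\cA$. Hence $\cA$ is solvable.
\end{proof}

The numbers 16 and 4 are optimal, since $\mathcal Z(\vecg_{A_5})$ and $\vecg_{A_5}$ are not solvable and have dimensions $16\cdot225$ and $4\cdot15$.

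\end{document}
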